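\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Oe}{\Omega_\ve}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Stable spike solutions]{The optimal number of stable spikes for the skew-gradient Gierer-Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gierer-Meinhardt system
\[
A_t=\ve^2\Delta A-A+\frac{A^p}{H^q},\qquad \tau H_t=D\Delta H-H+\frac{A^{p+1}}{H^{q+1}}
\]
with Neumann conditions in a smooth bounded domain $\Omega\subset\R^2$, where $q>p-1>0$ and $\tau$ is below an explicit constant. In the shadow limit $D=\infty$, Ao-Wei-Zeng \cite{AWZ} reached the optimal order for the number of spikes, but such multi-spike states are unstable. We prove that the largest number of spikes of a \emph{stable} steady state of the full system is asymptotic to
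\[
k_*=\frac{q-p+1}{p-1}\,\frac{|\Omega|}{\pi D}\,\log\frac{\sqrt D}{\ve}
\]
as $D\to0$ and $\ve^2/D\to0$, at any relative rate. Every stable steady state consists of spikes, and every number of spikes up to $(1-o(1))k_*$ occurs. When $kD\to\infty$, the $k$ spikes that we construct equidistribute and, by the universal optimality of the triangular lattice, are locally hexagonal.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper deals with the activator-inhibitor system of Gierer and Meinhardt \cite{GM},
\begin{equation}\label{gm}
\left\{\begin{array}{ll}
A_t=\ve^2\Delta A-A+A^pH^{-q}&\mbox{ in }\Omega,\\
\tau H_t=D\Delta H-H+A^rH^{-s}&\mbox{ in }\Omega,\\
\partial_nA=\partial_nH=0&\mbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
where $A,H>0$, $\Omega\subset\R^2$ is a smooth bounded domain, $p>1$ and $\gamma:=\frac{qr}{p-1}-s>1$.

\medskip

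System (\ref{gm}) is a basic model of Turing patterns. As $D\to\infty$ the inhibitor becomes constant in space, and the steady states of the resulting shadow system are given by the Lin-Ni-Takagi problem \cite{LNT}
\begin{equation}\label{lnt}
\ve^2\Delta u-u+u^p=0\ \mbox{ in }\Omega,\qquad \partial_nu=0\ \mbox{ on }\partial\Omega .
\end{equation}
In dimension $n$ and for subcritical $p$, solutions of (\ref{lnt}) with $k$ interior spikes were found by Gui and Wei \cite{GW} for fixed $k$, by Lin, Ni and Wei \cite{LNW} for $k\le c(\ve|\log\ve|)^{-n}$, and by Ao, Wei and Zeng \cite{AWZ} for $k\le c\ve^{-n}$, the optimal order. The last paper also asks whether the spikes homogenize and approach a sphere packing. However, states of the shadow system with several spikes are unstable (see \cite{WW3}). For pattern formation one wants to know how many spikes a \emph{stable} state of (\ref{gm}) can carry, and how they are arranged.

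\medskip

For a fixed number of spikes this has been studied in depth; see Iron, Ward and Wei \cite{IWW} in one dimension, and Wei and Winter \cite{WW1,WW2,WW3} in two. For $(p,q,r,s)=(2,1,2,0)$, fixed $k\ge2$ and $D\to\infty$, and under a condition on the locations, it is shown in \cite{WW1} that a $k$-spike state loses its stability at $D\approx|\Omega||\log\ve|/(2\pi k)$. Iron, Rumsey, Ward and Wei \cite{IRWW} derived the corresponding threshold for lattices by formal asymptotics. These results suggest that the largest number of stable spikes is
\begin{equation}
k_*=(\gamma-1)\,\frac{|\Omega|}{2\pi D}\,\log\frac{\sqrt D}{\ve}.
\end{equation}
To our knowledge, stable states with a number of spikes of this order have not been constructed in a general domain when $k_*\to\infty$, and no such bound has been proved for arbitrary stable states.

\medskip

We do both for the exponents
\begin{equation}\label{skew}
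r=p+1,\qquad s=q+1,\qquad q>p-1>0,\qquad\mbox{so that }\ \gamma=\frac{2q}{p-1}-1 .
\end{equation}
These are the exponents for which (\ref{gm}) is a skew-gradient system in the sense of Yanagida \cite{Ya}, and (\ref{skew}) is assumed from now on. A steady state is called \emph{stable} if it is Lyapunov stable for (\ref{gm}) in $C(\bar\Omega)^2$. We denote by $w$ the solution of
\begin{equation}\label{w}
\Delta w-w+w^p=0,\quad w>0\ \mbox{ in }\R^2,\qquad w(0)=\max w,\quad w(\infty)=0,
\end{equation}
and put $\tau_0=\frac{q+1}{q(p+1)}w(0)^{1-p}$.

\medskip

Two points make the problem hard. First, $k$ is not bounded in terms of the small parameter $\ve^2/D$, so errors cannot be summed over the spikes, and the interaction has a long range. As in \cite{AWZ}, we compare energies one spike at a time. In place of a Lyapunov-Schmidt reduction we treat the source of the inhibitor as an independent unknown. The interaction then becomes exactly quadratic, which gives the key estimate, Lemma \ref{key}. Second, the upper bound concerns steady states whose shape is not known in advance. We recover the shape from stability by a blow-up argument.

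Here are the results.

\begin{theorem}\label{t1}
Let $0<\eta<1$ and $0<\tau<\tau_0$. There is $\delta_0=\delta_0(\Omega,p,q,\eta,\tau)>0$ such that, whenever $0<D\le1$, $0<\ve\le\delta_0\sqrt D$ and
\begin{equation}
1\le k\le(1-\eta)k_*,
\end{equation}
system (\ref{gm}) has a stable steady state for which $A$ has exactly $k$ local maximum points in $\bar\Omega$. All of them lie in $\Omega$.
\end{theorem}

\begin{theorem}\label{t2}
For each $\eta>0$ there are $\delta_0,R>0$ with the following property. Let $0<D\le1$, $0<\ve\le\delta_0\sqrt D$, $\tau>0$, and let $(A,H)$ be a steady state whose linearization has no positive eigenvalue. Then the number $k$ of local maximum points $z_j\in\bar\Omega$ of $A$ satisfies
\begin{equation}
k\le(1+\eta+C\sqrt D)\,k_*,\qquad C=C(\Omega,p,q).
\end{equation}
Moreover, $AH^{-q/(p-1)}$ differs by at most $\eta$ from $w(\frac{\cdot-z_j}{\ve})$ in $B(z_j,R\ve)\cap\Omega$, and is at most $\eta$ outside these discs.
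\end{theorem}

By the principle of linearized instability \cite{He}, Theorem \ref{t2} applies to every stable steady state. Hence for $\tau<\tau_0$ \emph{the largest number of spikes of a stable steady state is $(1+o(1))k_*$ as $D\to0$ and $\ve^2/D\to0$}.

To describe the arrangement we use the following theorem of \cite{OAI}. Let $\mathbb T$ be the triangular lattice of density one.

\medskip\noindent
{\bf (UO)} \emph{For every $t>0$ and every periodic set $X\subset\R^2$ of density one, the mean over $x\in X$ of $\sum_{x'\in X\setminus\{x\}}e^{-|x-x'|^2/4t}$ is at least $\sum_{x\in\mathbb T\setminus\{0\}}e^{-|x|^2/4t}$.}

\begin{theorem}\label{t3}
Consider a sequence of the steady states constructed in Theorem \ref{t1}, with $\eta$ fixed, $\ve^2/D\to0$ and $kD\to\infty$. Let $z_1,\dots,z_k$ be the maximum points and $\ell=(2|\Omega|/\sqrt3k)^{1/2}$.

(i) The measures $\frac1k\sum_j\delta_{z_j}$ converge weakly to $|\Omega|^{-1}dx$ on $\Omega$.

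(ii) For each $\varsigma>0$, all but $o(k)$ of the points $z_j$ have exactly six other maximum points within distance $3\ell/2$, and these lie within $\varsigma\ell$ of the vertices of a regular hexagon with center $z_j$ and side $\ell$.
\end{theorem}

\begin{remark}
Fix a small ratio $\ve^2/D$ and let $\ve\to0$. Then $k_*$ is a constant times $\ve^{-2}$. Thus the order found in \cite{AWZ} is attained by stable patterns, in every domain and with no nondegeneracy assumption. Theorem \ref{t3} applies, for instance, when $k\ge\eta k_*$ and $\ve^2/D\to0$. For these patterns it answers the questions on homogenization and packing in \cite[Remark 1.2]{AWZ}.
\end{remark}

\begin{remark}
Our proofs need (\ref{skew}), and do not cover the classical exponents $(2,1,2,0)$. Statement (UO) comes from a recent computer-assisted preprint. It is used only in Theorem \ref{t3}(ii).
\end{remark}

\begin{remark}
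Constrained variational problems with unboundedly many bumps or vortices appear in \cite{CPS,CJ}. Moving one charge to a point of low potential is an argument of Lieb for Coulomb gases; see \cite{RS}. The passage from (UO) to Coulomb energies through the heat kernel is due to Petrache and Serfaty \cite{PS}, and rigidity of the triangular lattice among periodic configurations is treated in \cite{FP,MS}. For hexagonal patterns in sharp interface models see \cite{CO,GMS}.
\end{remark}

Section 2 collects notation and estimates for the Green function. In Section 3 we set up a constrained minimization problem, and in Section 4 we prove the key estimate for its minimizer. The three theorems are proved in Sections 5, 6 and 7.

The letters $c,C$ stand for positive constants independent of $\ve$, $D$ and $k$. Unless we say otherwise, $o(1)$ tends to zero with $\ve^2/D$, uniformly in $D\le 1$, in $k$ and in the index of the spike.

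\section{Notation and Preliminary Estimates}

By \cite{GNN,Kw}, the solution $w$ of (\ref{w}) is unique and radial, $w'<0$ for $|x|>0$, $w''(0)<0$ and $w\le Ce^{-|x|}$. Write $\|\cdot\|$ for the $H^1$ norm and $\la\cdot,\cdot\ra$ for the $L^2$ product. With $b=\int w^{p+1}=\|w\|^2$ we have
\begin{equation}\label{sob}
\|u\|^2\ge b\Big(\frac1b\int_{\R^2}|u|^{p+1}\Big)^{\frac2{p+1}},\qquad u\in H^1(\R^2),
\end{equation}
with equality only for multiples of translates of $w$. Put
\[
\delta=\frac{\ve}{\sqrt D},\quad\Lambda=\log\frac1\delta,\quad\omega=\frac{\log\Lambda}{\Lambda},\quad\nu=\frac{2\pi}{b\Lambda},\quad N=\frac{|\Omega|}{D},
\]
and $\Oe=\ve^{-1}\Omega$, $d(x)={\rm dist}(x,\partial\Oe)$. Note that $\ve\le\delta$ and $\delta^2|\Oe|=N$. Define $\kappa$ by $\delta^2\kappa^{\gamma-1}=\nu$, and set $A(\ve x)=\kappa^{q/(p-1)}u(x)$, $H(\ve x)=\kappa v(x)$. Then (\ref{gm}) reads
\begin{equation}\label{sys}
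u_t=\Delta u-u+u^pv^{-q},\qquad\tau\delta^2v_t=\Delta v-\delta^2v+\nu u^{p+1}v^{-q-1}\quad\mbox{ in }\Oe .
\end{equation}
All operators below carry Neumann conditions.

Let $P_t(x,x')$ be the heat kernel of $\Oe$, $\Gamma_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$, and from now on let $r=|x-x'|$. The Gaussian bounds on $\Omega$ (see \cite{GS}) give, after scaling,
\begin{equation}\label{h1}
c(t^{-1}+\ve^2)e^{-Cr^2/t}\le P_t(x,x')\le C(t^{-1}+\ve^2)e^{-cr^2/t},\qquad t>0.
\end{equation}
We also have
\begin{equation}\label{h2}
P_t(x,x')=\Gamma_t(x-x')+\Gamma_t(x-x'^*)+O(\ve t^{-1/2}e^{-cr^2/t}),\qquad t\le\ve^{-2}.
\end{equation}
Here $x'^*$ is the mirror image of $x'$ in $\partial\Oe$ if $d(x')\le c/\ve$, and the second term is omitted otherwise. Indeed, the normal derivative of the explicit terms on $\partial\Oe$ is $O(\ve t^{-1}e^{-cr^2/t})$, so (\ref{h2}) follows from Duhamel's formula and (\ref{h1}).

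The Green function of $-\Delta+\delta^2$ is $G=\int_0^\infty e^{-\delta^2t}P_t\,dt$. We write $G=G^s+G^l$, where $G^s$ is the integral over $t<T_0:=\delta^{-2}\Lambda^{-1}$. The same letters denote the integral operators.

\begin{lemma}\label{green}
If $\delta r\le1$, then
\begin{equation}\label{g1}
2\pi G(x,x')=\log\frac1{\delta r}+\log_+\frac1{\delta(r+d(x'))}+O(1).
\end{equation}
We have $G\ge ce^{-C\delta r}$ everywhere, and $G\le Ce^{-c\delta r}$ if $\delta r\ge1$. Moreover
\begin{equation}\label{g2}
G^s\ge0,\qquad0\le G^l\le C\log\Lambda,\qquad\la\sigma,G^l\sigma\ra\ge\frac{e^{-1/\Lambda}}N\Big(\int\sigma\Big)^2 .
\end{equation}
The Green function $G_1$ of $-\Delta+1$ satisfies $G_1\le C(1+\log_+\frac1r)e^{-c_0r}$ for some $c_0\in(0,1)$.
\end{lemma}

\begin{proof}
For (\ref{g1}), integrate (\ref{h2}) over $t<\delta^{-2}$ and (\ref{h1}) over $t>\delta^{-2}$. Use that $\ve\le\delta$ and that $|x-x'^*|$ is comparable to $r+d(x')$. For the last inequality in (\ref{g2}), expand $\sigma$ in eigenfunctions and keep only the constant one. The other bounds follow by integrating (\ref{h1}).
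\end{proof}

We next introduce the energy of one spike. Let
\[
m=\frac{p+1}{q+1}<2,\qquad a=\frac q{q+1},\qquad\mu=\frac q{p+1},
\]
\[
f(\alpha,y)=\frac{\alpha^2}2-\frac{\alpha^my^a}m+\frac\mu2y^2 .
\]
A spike at which $v=\xi$ will contribute $\xi^\gamma$ to $\xi$, so the other spikes must contribute $\xi-\xi^\gamma$. This function attains its maximum at $\xi_c=\gamma^{-1/(\gamma-1)}$, decreases for $\xi>\xi_c$, and
\begin{equation}\label{fold}
\max_{\xi>0}(\xi-\xi^\gamma)=(\gamma-1)\xi_c^\gamma .
\end{equation}
For $k\le(1-\eta)k_*$ we put $\beta=\nu bk/N\le(1-\eta)(\gamma-1)$ and
\[
\xi_*=(1+\beta)^{-\frac1{\gamma-1}},\quad\alpha_*=\xi_*^{\frac q{p-1}},\quad y_*=\xi_*^\gamma,\quad h_*=\beta y_*=\xi_*-y_* .
\]
Then $\xi_c+c\le\xi_*\le1$. Let $f_*(\alpha,y)=f(\alpha,y)+\mu h_*y$.

\begin{lemma}\label{one}
There is $\alpha_-\in[c,\alpha_*-c]$ such that, on any fixed bounded subset of $\{\alpha\ge\alpha_-,\ y\ge0\}$,
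\[
f_*(\alpha,y)-f_*(\alpha_*,y_*)\ge c\big((\alpha-\alpha_*)^2+(y-y_*)^2\big).
\]
\end{lemma}

\begin{proof}
For $\alpha>0$ the function $f_*(\alpha,\cdot)$ is strictly convex. It is minimal at $y=\xi-h_*$, where $\xi$ is the increasing function of $\alpha$ given by $(\xi-h_*)\xi^{q+1}=\alpha^{p+1}$. The derivative of the minimum is $\alpha-\alpha^p\xi^{-q}$, which has the sign of $h_*-(\xi-\xi^\gamma)$. Let $\alpha_-$ correspond to $\xi=\xi_c$. Then $(\alpha_*,y_*)$ is the only minimum point of $f_*$ on $\{\alpha\ge\alpha_-\}$. At that point $\partial_\alpha^2f_*=2-m>0$, and the Hessian has determinant $(2-m)\mu(1-\frac{1+\beta}\gamma)\ge c$. The constants are uniform because $\beta$ stays in a compact subinterval of $[0,\gamma-1)$.
\end{proof}

\section{A Minimization Procedure}

Let $u\in H^1\cap L^\infty(\Oe)$ with $u_+\not\equiv0$. The equation
\begin{equation}\label{veq}
-\Delta v+\delta^2v=\nu u_+^{p+1}v^{-q-1}
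\end{equation}
obeys the comparison principle, and small and large multiples of $G(u_+^{p+1})$ are sub- and supersolutions. So it has a unique positive solution $V[u]$. By elliptic estimates and uniqueness, $V$ is continuous for the supremum norm. For bounded $\sigma\ge0$, and for $v\in H^1$ with $\inf v>0$, define
\begin{align*}
E(u,\sigma)&=\frac12\|u\|^2-\frac1m\int u_+^m\sigma^a+\frac{\mu\nu}2\la\sigma,G\sigma\ra,\\
F(u,v)&=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1}v^{-q}-\frac\mu{2\nu}\int(|\nabla v|^2+\delta^2v^2).
\end{align*}

\begin{lemma}\label{dual}
We have
\[
J(u):=\max_vF(u,v)=\min_\sigma E(u,\sigma),
\]
with extrema at $v=V[u]$ and $\sigma=u_+^{p+1}V[u]^{-q-1}$. In smooth directions, the derivative of $J$ is $J'(u)=F_u(u,V[u])$.
\end{lemma}

\begin{proof}
The inequalities
\[
\frac{u_+^m\sigma^a}m\le\frac{u_+^{p+1}v^{-q}}{p+1}+\mu\sigma v,\qquad
\int\sigma v\le\frac\nu2\la\sigma,G\sigma\ra+\frac1{2\nu}\int(|\nabla v|^2+\delta^2v^2)
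\]
give $F(u,v)\le E(u,\sigma)$. Equality holds when $\sigma=u_+^{p+1}v^{-q-1}$ and $v=\nu G\sigma$. Finally, $J(\tilde u)-J(u)$ lies between the values of $F(\tilde u,v)-F(u,v)$ at $v=V[u]$ and at $v=V[\tilde u]$, and $V$ is continuous.
\end{proof}

Let $\theta=c_0/(2p)$ and $B=2\sup we^{\theta|x|}$. The configuration space is
\[
\mathcal Q_k=\big\{\mathbf Q=(Q_1,\dots,Q_k)\in\Oe^k:\ |Q_i-Q_j|\ge4\Lambda\ (i\ne j),\ \ d(Q_j)\ge2\Lambda\big\}.
\]
Put $r_{\mathbf Q}(x)=\min_j|x-Q_j|$ and $B_j=B(Q_j,\Lambda)$. Let $\mathcal A_k$ be the set of $u\in H^1\cap L^\infty(\Oe)$ such that, for some $\mathbf Q\in\mathcal Q_k$,
\begin{equation}\label{class}
u\le Be^{-\theta r_{\mathbf Q}},\qquad\int_{B_j}u_+^{p+1}\ge b\alpha_-^{p+1}\quad(j=1,\dots,k).
\end{equation}

\begin{proposition}\label{min}
For small $\delta$, $J$ attains its minimum over $\mathcal A_k$ at some $u\ge0$. Let $\mathbf Q$ be as in (\ref{class}), $v=V[u]$ and $\sigma=u^{p+1}v^{-q-1}$. Then
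\begin{equation}\label{decay}
u^{p-1}v^{-q}\le Ce^{-\frac{p-1}2\theta r_{\mathbf Q}},\qquad\sigma+\sigma v\le Ce^{-\theta r_{\mathbf Q}}.
\end{equation}
\end{proposition}

\begin{proof}
Since $k\Lambda^2=o(|\Oe|)$, the set $\mathcal Q_k$ is not empty, and $\mathcal A_k$ contains $\sum_j\alpha_*(w(\cdot-Q_j)-w(\Lambda))_+$. We have $J(u_+)\le J(u)$. A nonnegative minimizing sequence is bounded in $L^\infty$, and it is bounded in $H^1$ because $J\ge F(\cdot,1)$. The set $\mathcal Q_k$ is compact, and $J=\max_vF(\cdot,v)$ is weakly lower semicontinuous along such sequences. So a minimizer exists.

Let $\psi=\nu G(u^{p+1}1_{B_j})$. By (\ref{class}) and Lemma \ref{green}, $\psi\le C$. Hence $c\psi$ is a subsolution of (\ref{veq}) for small $c$, and $v\ge c\psi$. By the same lemma, $\psi\ge c$ for $|x-Q_j|\le\delta^{-1/2}$, and $\psi\ge c\nu e^{-C\delta|x-Q_j|}$ everywhere. Thus $v\ge ce^{-\theta'r_{\mathbf Q}}$ for any fixed $\theta'>0$ once $\delta$ is small. Take $\theta'=\frac{(p-1)\theta}{2(q+1)}$.
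\end{proof}

\section{The key estimate}

Let $u,v,\sigma,\mathbf Q$ be as in Proposition \ref{min}, so that $v=\nu G\sigma$. Let $C_j\supset B(Q_j,2\Lambda)$ be the Voronoi cell of $Q_j$ in $\Oe$. Put
\[
\sigma_j=\sigma1_{C_j},\qquad u_j=(u-B\delta^\theta)_+1_{C_j}\in H^1_0(B_j).
\]
We define the amplitude $\alpha_j$, the charge $y_j$ and the background $h_j$ of the $j$-th spike by
\[
b\alpha_j^{p+1}=\int_{C_j}u^{p+1},\qquad by_j=\int\sigma_j,\qquad by_jh_j=\nu\la\sigma_j,G(\sigma-\sigma_j)\ra .
\]
Then $\alpha_-\le\alpha_j\le C$ and $0<y_j\le C$. Let $e_j\ge0$ be the difference of the two sides of (\ref{sob}) for $u_j$. Let $l_j=\Lambda^{-1}\log_+\frac1{\delta d(Q_j)}$, and
\[
X_j=f_*(\alpha_j,y_j)-f_*(\alpha_*,y_*)+\frac{e_j}{2b}+\frac\mu2l_jy_j^2\ \ge0 .
\]
We shall move a spike to a point of
\[
\mathcal Z=\{Z\in\Oe:\ d(Z)\ge\delta^{-1}\Lambda^{-2},\ r_{\mathbf Q}(Z)\ge4\Lambda\}.
\]
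Put $v_0=\min_{\mathcal Z}v$ and $\bar y=\frac1k\sum y_j$. The mean of $v$ over $\Oe$ is $\beta\bar y$, and $|\Oe\setminus\mathcal Z|\le C\Lambda^{-2}|\Oe|$. Therefore
\begin{equation}\label{v0}
v_0\le\beta\bar y+C\omega .
\end{equation}

\begin{lemma}\label{key}
For every $j$,
\begin{equation}\label{R}
X_j+\mu(h_j-h_*)y_j\le\mu(v_0-h_*)y_*+C\omega .
\end{equation}
\end{lemma}

\begin{proof}
We first remove the $j$-th spike. Let $r'$ be the distance to the points $Q_i$, $i\ne j$ (with $r'=\infty$ if $k=1$). Set $u'=\min(u,Be^{-\theta r'})$ and $\sigma'=\sigma-\sigma_j$. Outside $C_j$ we have $u'=u$, and in $C_j$ we have $r'\ge\max(|x-Q_j|,2\Lambda)$. Hence
\[
\|u\|^2-\|u'\|^2\ge\|u_j\|^2-C\delta^c\ge b\alpha_j^2+e_j-C\delta^c .
\]
By H\"older's inequality,
\[
\int u^m\sigma^a-\int u'^m\sigma'^a=\int_{C_j}u^m\sigma^a\le b\alpha_j^my_j^a .
\]
By (\ref{g1}), $b\nu G\ge1+l_j-C\omega$ on $B_j\times B_j$. By (\ref{decay}), $\sigma_j$ has mass $O(\delta^c)$ outside $B_j$. So $\nu\la\sigma_j,G\sigma_j\ra\ge b(1+l_j)y_j^2-C\omega$. Altogether,
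\begin{equation}\label{rem}
E(u,\sigma)-E(u',\sigma')\ge b\Big[f(\alpha_j,y_j)+\mu h_jy_j+\frac{e_j}{2b}+\frac\mu2l_jy_j^2\Big]-C\omega .
\end{equation}

Now take $Z\in\mathcal Z$ with $v(Z)=v_0$, and let
\[
\tilde u=\alpha_*(w(\cdot-Z)-w(\Lambda))_+,\qquad\tilde\sigma=y_*w(\cdot-Z)^{p+1}1_{B(Z,\Lambda)} .
\]
Put $u''=\max(u',\tilde u)$. Let $\sigma''$ equal $\tilde\sigma$ in $B(Z,\Lambda)$ and $\sigma'$ elsewhere. Then $u''\in\mathcal A_k$, with $Z$ in place of $Q_j$, and $\|u''\|^2\le\|u'\|^2+\|\tilde u\|^2$. In $B(Z,\Lambda)$ both $u'$ and $\sigma'$ are $O(\delta^c)$. By (\ref{g1}), $\nu\la\tilde\sigma,G\tilde\sigma\ra\le by_*^2+C\omega$. Since $\Delta v\le\delta^2v$, the mean of $v$ over any circle of radius at most $\Lambda$ about $Z$ is at most $(1+C\delta^2\Lambda^2)v_0$. Thus
\[
\nu\la\tilde\sigma,G\sigma'\ra\le\int\tilde\sigma v\le by_*v_0+C\omega .
\]
It follows that
\begin{equation}\label{ins}
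E(u'',\sigma'')-E(u',\sigma')\le b\big[f(\alpha_*,y_*)+\mu v_0y_*\big]+C\omega .
\end{equation}
By Lemma \ref{dual}, $E(u,\sigma)=J(u)\le J(u'')\le E(u'',\sigma'')$. Comparing (\ref{rem}) with (\ref{ins}) gives (\ref{R}).
\end{proof}

\begin{proposition}\label{unif}
We have $\frac1k\sum_j(y_j-y_*)^2\le C\omega$. Uniformly in $j$,
\[
\alpha_j=\alpha_*+o(1),\quad y_j=y_*+o(1),\quad h_j=h_*+o(1),\quad e_j=o(1).
\]
For small $\delta$, $d(Q_j)\ge\delta^{-3/4}$ and $|Q_i-Q_j|\ge\delta^{-3/4}$ for $i\ne j$.
\end{proposition}

\begin{proof}
\emph{Step 1: averages.} By (\ref{g2}),
\begin{equation}\label{mf}
\frac1k\sum_jy_jh_j\ge\frac\nu{bk}\Big(\la\sigma,G^l\sigma\ra-\sum_j\la\sigma_j,G^l\sigma_j\ra\Big)\ge\beta\bar y^2-C\omega .
\end{equation}
Average (\ref{R}) over $j$, and use (\ref{v0}), (\ref{mf}) and $h_*=\beta y_*$. The result is
\[
\frac1k\sum_jX_j+\mu\beta(\bar y-y_*)^2\le C\omega .
\]
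Lemma \ref{one} now gives the first assertion. In particular $\bar y=y_*+o(1)$ and $v_0\le h_*+o(1)$.

\emph{Step 2: local density.} By (\ref{R}) and Step 1,
\[
c(y_j-y_*)^2+\mu h_jy_j\le Cy_j+o(1).
\]
Hence $y_j\ge c$ and $h_j\le C$ for every $j$. Since $G\ge c$ for $\delta r\le3$, a disc of radius $\delta^{-1}$ contains at most $C\Lambda$ of the points $Q_j$.

\emph{Step 3: each spike.} By Step 2 and (\ref{h1}), for every $x$,
\[
\int_{\Oe\setminus\mathcal Z}P_{T_0}(x,Z)\,dZ\le C\delta^{-1}\Lambda^{-2}T_0^{-1/2}+C\Lambda^3T_0^{-1}\le C\omega .
\]
So $\nu G^l\sigma=e^{-1/\Lambda}P_{T_0}v\ge v_0-C\omega$ in all of $\Oe$. Define $n_j\ge0$ by $by_jn_j=\nu\la\sigma_j,G^s(\sigma-\sigma_j)\ra$. Using (\ref{g2}) we get
\begin{equation}\label{hj}
h_j\ge v_0+n_j-C\omega .
\end{equation}
Rewrite (\ref{R}) as
\begin{equation}\label{R2}
X_j+\mu(h_j-v_0)y_j\le\mu(h_*-v_0)(y_j-y_*)+C\omega .
\end{equation}
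The average of the right side is $o(1)$. By (\ref{mf}) this gives $v_0\ge\beta\bar y-o(1)$, and so $v_0=h_*+o(1)$. Now the right side of (\ref{R2}) is $o(1)$ for each $j$. Together with (\ref{hj}), this shows that $X_j$, $n_j$ and $h_j-h_*$ are $o(1)$.

The claims on $\alpha_j,y_j,e_j$ and $d(Q_j)$ follow from $X_j=o(1)$. If $|Q_i-Q_j|<\delta^{-3/4}$, then $\nu G^s\ge c$ on $B_i\times B_j$ by Lemma \ref{green}, which contradicts $n_j=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We first show that the constraints (\ref{class}) are not active.

\begin{proposition}\label{int}
For small $\delta$, $(u,v)$ is a positive steady state of (\ref{sys}), and $J(u)\le J(\tilde u)$ for all $\tilde u\in H^1$ that are uniformly close enough to $u$. The function $u$ has exactly $k$ local maximum points, each within distance $C$ of a different $Q_j$. Moreover $u^{p-1}v^{-q}\le w(0)^{p-1}+o(1)$.
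\end{proposition}

\begin{proof}
The functions $u_j(Q_j+\cdot)$ are bounded in $H^1(\R^2)$ and dominated by $Be^{-\theta|x|}$, so they are precompact in $L^{p+1}$. Since $e_j=o(1)$, their limits give equality in (\ref{sob}). Hence there are points $\bar Q_j$ with $|\bar Q_j-Q_j|\le C$ such that
\begin{equation}\label{cu}
\|u-\alpha_*w(\cdot-\bar Q_j)\|_{L^{p+1}(C_j)}=o(1).
\end{equation}

Fix $R$. By Lemma \ref{green}, (\ref{decay}) and $l_j=o(1)$, we have $\nu G\sigma_j=y_j+o(1)$ in $B(Q_j,R)$. The function $\nu G(\sigma-\sigma_j)$ is a nonnegative solution of $\Delta\psi=\delta^2\psi$ in $B(Q_j,\delta^{-1/2})$. By Harnack's inequality and the gradient estimate, it is constant on $B_j$ up to a factor $1+o(1)$. The constant is $h_j+o(1)$, because $\int_{C_j\setminus B_j}\sigma v=o(1)$. Thus
\begin{equation}\label{cv}
v=y_*+h_*+o(1)=\xi_*+o(1)\quad\mbox{ in }B(Q_j,R).
\end{equation}

By (\ref{cu}) the integral constraints in (\ref{class}) are strict. So $u-t\varphi\in\mathcal A_k$ for smooth $\varphi\ge0$ and small $t>0$. By Lemma \ref{dual}, $-\Delta u+u\le u^pv^{-q}$ weakly, and hence $u\le G_1(u^pv^{-q})$. Since $\frac{p+1}2\theta<c_0$, (\ref{decay}) gives
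\[
u\le Ce^{-\frac{p+1}2\theta r_{\bar{\mathbf Q}}},
\]
which is less than $\frac B2e^{-\theta r_{\bar{\mathbf Q}}}$ where $r_{\bar{\mathbf Q}}\ge R$, if $R$ is a large constant. In $B(\bar Q_j,R)$ we use (\ref{cu}), (\ref{cv}), (\ref{h2}) and $\alpha_*^{p-1}=\xi_*^q$ to get
\[
u\le G_1(u^pv^{-q})=\alpha_*w(\cdot-\bar Q_j)+o(1).
\]
As $\alpha_*\le1$, we conclude that $u\le\frac34Be^{-\theta r_{\bar{\mathbf Q}}}$ in $\Oe$. By Proposition \ref{unif}, $\bar{\mathbf Q}\in\mathcal Q_k$. So $u$ satisfies (\ref{class}) strictly for $\bar{\mathbf Q}$, and all uniformly small $H^1$ perturbations of $u$ lie in $\mathcal A_k$. Therefore $J'(u)=0$. By the maximum principle and elliptic regularity, $u$ is positive and smooth.

At a local maximum point of $u$ in $\bar\Omega_\ve$ we have $\nabla u=0$ and $\Delta u\le0$, so $u^{p-1}v^{-q}\ge1$. By (\ref{decay}), such a point is within distance $C$ of some $\bar Q_j$. Elliptic estimates improve (\ref{cu}) to convergence in $C^2_{loc}$. Since $w'<0$ and $w''(0)<0$, there is exactly one such point for each $j$. The last assertion follows from this convergence, (\ref{cv}) and (\ref{decay}).
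\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}:} It remains to prove stability. Fix all the parameters and call the steady state $(\hat u,\hat v)$. For $\delta$ small, Proposition \ref{int} and $\tau<\tau_0$ give
\begin{equation}\label{tau}
\tau q(p+1)\max\hat u^{p-1}\hat v^{-q}<q+1 .
\end{equation}
In this proof the constants may depend on the parameters, and $o(1)$ refers to $(u,v)\to(\hat u,\hat v)$ uniformly. With $\tau'=\mu\tau\delta^2/\nu$, system (\ref{sys}) is $u_t=-F_u$, $\tau'v_t=F_v$. Consider
\[
\mathcal L(u,v)=2J(u)-F(u,v)\ge J(u);
\]
functionals of this kind are known for FitzHugh-Nagumo systems \cite{CJM}. By Proposition \ref{int}, $\mathcal L$ has a local minimum $\hat{\mathcal L}$ at $(\hat u,\hat v)$. Along a solution,
\[
\frac{d\mathcal L}{dt}=-\|J'\|_{L^2}^2+\|J'-F_u\|_{L^2}^2-\frac1{\tau'}\|F_v\|_{L^2}^2 .
\]
Let $\psi=v-V[u]$. Then $F_v=-\frac\mu\nu M\psi$, where
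\[
M=-\Delta+\delta^2+(1+o(1))\,\nu(q+1)\hat u^{p+1}\hat v^{-q-2}\ge\delta^2 .
\]
Hence
\[
\frac1{\tau'}\|F_v\|^2_{L^2}\ge\frac\mu{\nu\tau}\la M\psi,\psi\ra\ge(1-o(1))\frac{\mu(q+1)}\tau\int\hat u^{p+1}\hat v^{-q-2}\psi^2 ,
\]
while
\[
\|J'-F_u\|^2_{L^2}=(1+o(1))\,q^2\int\hat u^{2p}\hat v^{-2q-2}\psi^2 .
\]
By (\ref{tau}), the second quantity is at most $1-c$ times the first. So near $(\hat u,\hat v)$,
\begin{equation}\label{ang}
-\frac{d\mathcal L}{dt}\ge c\big(\|J'\|_{L^2}^2+\|F_v\|_{L^2}^2\big)\ge c\,\|\mathcal L'\|_{L^2}\|(u_t,v_t)\|_{L^2}.
\end{equation}

Consider $\mathcal L'$ as a map from pairs of $H^2$ functions with Neumann conditions to $L^2\times L^2$. It is analytic near $(\hat u,\hat v)$, since these functions are positive and $V$ is analytic by the implicit function theorem. Its derivative is a compact perturbation of ${\rm diag}(-\Delta+1,\frac\mu\nu(-\Delta+\delta^2))$, hence Fredholm of index zero. Under these hypotheses the \L ojasiewicz-Simon inequality \cite[Theorem 2]{FM} gives
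\[
|\mathcal L-\hat{\mathcal L}|^{1-\vartheta}\le C\|\mathcal L'\|_{L^2}
\]
in a small $H^2$-ball $\mathcal U$ about $(\hat u,\hat v)$, for some $\vartheta\in(0,\frac12]$.

A solution that starts uniformly close to $(\hat u,\hat v)$ stays close for $t\le1$, and is close in $H^2$ at $t=1$. As long as it then remains in $\mathcal U$, (\ref{ang}) yields
\[
\int_1^t\|(u_t,v_t)\|_{L^2}\le C\big(\mathcal L|_{t=1}-\hat{\mathcal L}\big)^\vartheta ,
\]
and parabolic regularity bounds it in $H^3$. By interpolation it stays as close to $(\hat u,\hat v)$ in $H^2$ as we wish. In particular it never leaves $\mathcal U$. This proves stability. \qed

\section{Proof of Theorem \ref{t2}}

Let $(u,v)$ be a positive steady state of (\ref{sys}) whose linearization has no positive eigenvalue. Put
\[
z=u^{p-1}v^{-q},\quad\tilde z=\nu u^{p+1}v^{-q-2},\quad g=u^pv^{-q-1},\quad M=-\Delta+\delta^2+(q+1)\tilde z .
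\]
Eliminating the second component, we see that $\lambda>0$ is an eigenvalue if and only if the self-adjoint operator
\[
\lambda-\Delta+1-pz+q(p+1)\nu\,g(M+\tau\delta^2\lambda)^{-1}g
\]
has a kernel. Its lowest eigenvalue is continuous in $\lambda\ge0$ and positive for large $\lambda$. So it is nonnegative at $\lambda=0$ (compare \cite{Ya}):
\begin{equation}\label{S}
\int\big(|\nabla\varphi|^2+\varphi^2-pz\varphi^2\big)+q(p+1)\nu\la g\varphi,M^{-1}g\varphi\ra\ge0,\qquad\varphi\in H^1(\Oe).
\end{equation}

\begin{lemma}\label{shape}
Take a sequence of such states with $\delta\to0$, points $x_n\in\bar\Omega_\ve$, and $\xi_n=v(x_n)$. Along a subsequence, $v(x_n+\cdot)/\xi_n\to1$ in $C^1_{loc}$ and $\xi_n^{-q/(p-1)}u(x_n+\cdot)\to U$ in $C^2_{loc}$, up to the boundary. The limit domain $\Pi$ is the plane or a half-plane. Either $U=0$, or $U=w(\cdot-x_0)$ and $\xi_n\le C$, with $x_0\in\partial\Pi$ if $\Pi$ is a half-plane.
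\end{lemma}

\begin{proof}
The equations are $-\Delta u=(z-1)u$ and $-\Delta v=(\tilde z-\delta^2)v$. We claim that $z+\tilde z\le C$. Otherwise, dilate by $(\max(z+\tilde z))^{1/2}$ about a maximum point of $z+\tilde z$, and divide $u$ and $v$ by their values there. By Harnack's inequality and elliptic estimates, they converge to positive superharmonic functions on the plane, or on a half-plane with Neumann conditions. The sum of their Laplacians at the origin is $-1$. But positive superharmonic functions on $\R^2$ are constant, and the same holds on a half-plane by reflection. This proves the claim.

The same argument, now without dilation, gives $v(x_n+\cdot)/\xi_n\to1$. So the limit $U\ge0$ exists, is bounded, and solves $\Delta U-U+U^p=0$ in $\Pi$. Suppose that $U\not\equiv0$. Near $x_n$ we have
\begin{equation}\label{loc}
u^{p+1}v^{-q-1}=\xi_n^\gamma(U^{p+1}+o(1)),\qquad g=\xi_n^{\frac{\gamma-1}2}(U^p+o(1)).
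\end{equation}
By (\ref{g1}), at bounded distance from $x_n$,
\begin{equation}\label{gloc}
b\nu G=\chi_n+O\big(\nu(1+|\log r|)\big),
\end{equation}
with a constant $\chi_n\in[1,2]$ that equals $1$ if $d(x_n)\ge\delta^{-1}$. Hence $\xi_n\ge c\xi_n^\gamma$, so $\xi_n$ is bounded. Since $M^{-1}\le G$ as operators, (\ref{S}) gives, for $\varphi\in C_c^\infty(\R^2)$,
\begin{equation}\label{S2}
\int_\Pi\big(|\nabla\varphi|^2+\varphi^2-pU^{p-1}\varphi^2\big)+C\big(\liminf\xi_n^{\gamma-1}\big)\Big(\int_\Pi U^p\varphi\Big)^2\ge0 .
\end{equation}
Thus $U$ has Morse index at most one, and is stable outside a compact set.

Such solutions decay (see \cite{Da}); here is the short argument. If $U$ did not tend to zero, its translates would converge to a bounded stable solution $U_\infty>0$ on a plane or half-plane. For $\varphi=U_\infty e^{-\varsigma|x|}$, the equation gives
\[
\int(|\nabla\varphi|^2+\varphi^2)=\int U_\infty^{p-1}\varphi^2+\varsigma^2\int\varphi^2 .
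\]
Stability then implies
\[
\varsigma^2\int\varphi^2\ge(p-1)\int U_\infty^{p-1}\varphi^2\ge(p-1)(1-\varsigma^2)\int\varphi^2 ,
\]
which fails for small $\varsigma$. So $U\to0$ at infinity. By \cite{GNN,Kw}, $U$, or its even extension, is a translate of $w$.
\end{proof}

If $x_n$ is a local maximum point of $u$, then $z(x_n)\ge1$ and $\nabla u(x_n)=0$, so $U=w$. Since $0$ is the only critical point of $w$ and is nondegenerate, the distances between distinct local maximum points $Q_j$ tend to infinity, uniformly. If instead $z(x_n)^{1/(p-1)}\ge\eta$, then $w(x_0)\ge\eta$, and $u$ has a local maximum point at distance $o(1)$ from $x_n+x_0$. This proves the last sentence of Theorem \ref{t2}, with any $R$ such that $w(R)<\eta$. Put $\xi_j=v(Q_j)$ and $I=\{j:d(Q_j)\ge\delta^{-1}\}$.

\begin{lemma}\label{amp}
We have $c\le\xi_j\le C$ for all $j$, and $\xi_j\ge\xi_c-o(1)$ for $j\in I$.
\end{lemma}

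\begin{proof}
Apply Lemma \ref{shape} at $x_n=Q_j$. It gives the upper bound, and (\ref{S2}) with $\varphi\to w$ gives the lower one.

Let $j\in I$ and $\xi_j^{\gamma-1}\to\zeta$. Take $\varphi=w(\cdot-Q_j)$, cut off at radius $R$, and let $W=(q+1)\tilde z1_{B(Q_j,R)}$. For any constant $\varrho$, the inequality $-W\psi^2\le-2\varrho W\psi+\varrho^2W$ gives
\begin{align*}
\la g\varphi,M^{-1}g\varphi\ra&=\sup_\psi\big(2\la g\varphi,\psi\ra-\la M\psi,\psi\ra\big)\\
&\le\la g\varphi-\varrho W,G(g\varphi-\varrho W)\ra+\varrho^2\int W .
\end{align*}
Choose $\varrho=t/\int W$ with $t$ fixed. Let $\delta\to0$ and then $R\to\infty$. By (\ref{loc}) and (\ref{gloc}), $\nu$ times the right side tends to
\[
\frac{(\zeta^{1/2}b-t)^2}b+\frac{t^2}{(q+1)\zeta b},
\]
whose minimum over $t$ is $\zeta b/(1+(q+1)\zeta)$. The first integral in (\ref{S}) tends to $-(p-1)b$. Hence $q(p+1)\zeta\ge(p-1)(1+(q+1)\zeta)$, which is the inequality $\gamma\zeta\ge1$.
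\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}:} It remains to count the spikes. Let $\sigma_j=u^{p+1}v^{-q-1}1_{B(Q_j,R)}$ and $by_j=\int\sigma_j$. In this proof $o(1)$ refers to $\delta\to0$ followed by $R\to\infty$. The discs are disjoint, so $v\ge\nu G\sum_j\sigma_j$. For $j\in I$ we have $y_j=\xi_j^\gamma+o(1)$. By (\ref{g2}) and (\ref{gloc}),
\begin{align*}
\sum_{j\in I}\big(by_j\xi_j+o(1)\big)&=\sum_{j\in I}\int\sigma_jv
\ge\nu\sum_{j\in I}\la\sigma_j,G^s\sigma_j\ra+\nu\sum_{i,j\in I}\la\sigma_i,G^l\sigma_j\ra\\
&\ge\sum_{j\in I}\big(by_j^2-o(1)\big)+(1-o(1))\frac{\nu b^2}N\Big(\sum_{j\in I}y_j\Big)^2 .
\end{align*}
By (\ref{fold}), $\xi_j-y_j\le(\gamma-1)\xi_c^\gamma+o(1)$. Therefore
\[
\frac{\nu b}N\sum_{j\in I}y_j\le(\gamma-1)\xi_c^\gamma+o(1).
\]
By Lemma \ref{amp}, $y_j\ge\xi_c^\gamma-o(1)$ for $j\in I$. Hence
\[
|I|\le(\gamma-1+o(1))\frac N{\nu b}=(1+o(1))k_* .
\]

The strip $\{d<\delta^{-1}\}$ is covered by $C/\sqrt D$ discs of radius $\delta^{-1}$. Suppose that one of them contains $n$ maximum points, among them $Q_j$. All charges $y_i$ are at least $c$, so Lemma \ref{green} gives $C\ge\xi_j\ge c\nu n$. The strip therefore contains at most $C\Lambda/\sqrt D\le C\sqrt D\,k_*$ maximum points. \qed

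\section{Proof of Theorem \ref{t3}}

We return to the minimizer of Sections 3--5, and $o(1)$ now refers to the given sequence. Let $\rho=k/N$. Then $\rho\to\infty$ and $\rho\le C\min(\Lambda,k)$. Passing to a subsequence, we may assume that $y_*\to y_\infty>0$.

Dilation by $\delta\sqrt\rho$ maps $\Oe$ onto $\hat\Omega=(k/|\Omega|)^{1/2}\Omega$, which has area $k$. We keep the names $Q_j$, $P_t$ and $G$ in $\hat\Omega$. There $G=\int_0^\infty e^{-t/\rho}P_t\,dt$, and (\ref{h1}), (\ref{h2}) hold with $(|\Omega|/k)^{1/2}$ in place of $\ve$. The maximum points lie at distance $o(1)$ from the $Q_j$, so it suffices to study the latter. For points $x_j\in\hat\Omega$ and weights $y_j$ let
\begin{align*}
S_t(\mathbf x,\mathbf y)&=\frac1k\Big(\sum_{i,j}y_iy_jP_t(x_i,x_j)-\sum_j\frac{y_j^2}{4\pi t}\Big),\\
\mathcal E(\mathbf x,\mathbf y)&=\int_0^\infty e^{-t/\rho}S_t\,dt=\frac1k\Big(\sum_{i\ne j}y_iy_jG(x_i,x_j)+\sum_jy_j^2\mathcal R(x_j,x_j)\Big).
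\end{align*}
Here $\mathcal R=G-G_0$, where $G_0$ is the Green function of the whole plane. With $\mathfrak n=\sum y_j\delta_{x_j}-\bar y\,dx$ we have
\begin{equation}\label{St}
S_t=\bar y^2+\frac1k\la\mathfrak n,P_t\mathfrak n\ra-\frac1{4\pi tk}\sum_jy_j^2 .
\end{equation}
Put $\Theta(t)=\sum_{x\in\mathbb T\setminus\{0\}}\Gamma_t(x)$.

\begin{lemma}\label{trial}
There are points $Z_1,\dots,Z_k\in\hat\Omega$, at distance at least $c$ from each other and from $\partial\hat\Omega$, such that for each fixed $T\ge1$ and $\mathfrak n_0=\sum\delta_{Z_j}-dx$,
\begin{align*}
\int_0^Te^{-t/\rho}S_t(\mathbf Z,\mathbf 1)\,dt&=\int_0^T\Theta\,dt+o(1),\\
Y:=\int_T^\infty e^{-t/\rho}\la\mathfrak n_0,P_t\mathfrak n_0\ra\,dt&\le\frac{Ck}T+o(k).
\end{align*}
\end{lemma}

\begin{proof}
Take the centers of those hexagonal cells of $\mathbb T$ that lie in $\hat\Omega$ at distance at least $2$ from the boundary. The rest of $\hat\Omega$ consists of collars of bounded width. Cut them along normals into pieces so that the total number of cells and pieces is $k$. We can arrange that all pieces have area one, except for two in each collar, whose areas lie in $[\frac12,\frac32]$. In each piece take the point at distance one from the boundary above the middle of its boundary arc.

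By (\ref{h1}) and (\ref{h2}), $S_t(\mathbf Z,\mathbf 1)\to\Theta(t)$ and $|S_t|\le C_Tt^{-1/2}$ for $t\le T$. This gives the first claim.

The center of a hexagon is its centroid, and there are $O(\sqrt k)$ pieces. So the Poincar\'e and Sobolev inequalities on sets of unit size give
\[
|\la\mathfrak n_0,\varphi\ra|\le Ck^{1/2}\|D^2\varphi\|_{L^2}+Ck^{1/4}\|\nabla\varphi\|_{L^2}+C\sup|\varphi| .
\]
Take $\varphi=\int_T^\infty e^{-t/\rho}P_t\mathfrak n_0\,dt$, for which the left side is $Y$. The spectral theorem gives $\|\nabla\varphi\|_{L^2}^2\le Y$ and $\|\Delta\varphi\|_{L^2}^2\le Y/T$. The $H^2$ estimate on $\Omega$ then gives $\|D^2\varphi\|_{L^2}^2\le C(T^{-1}+k^{-1})Y$ after scaling. By (\ref{h1}) and the Cauchy-Schwarz inequality, $\sup\varphi^2\le CY\log\rho$. Hence $Y\le C(k/T+\sqrt k+\log\rho)$.
\end{proof}

\begin{lemma}\label{comp}
We have $\mathcal E(\mathbf Q,\mathbf y)\le\bar y^2\mathcal E(\mathbf Z,\mathbf 1)+o(1)$.
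\end{lemma}

\begin{proof}
We work in $\Oe$, where the points of either configuration are at distance at least $\delta^{-3/4}$ from each other and from the boundary. Given a permutation $\pi$, translate $u_j$ and $\sigma1_{B_j}$ from $Q_j$ to $Z_{\pi(j)}$, and call the sums $u^\sharp$ and $\sigma^\sharp$. By Proposition \ref{unif}, $u^\sharp\in\mathcal A_k$. Also $\|u^\sharp\|\le\|u\|$, and $\int(u^\sharp)^m(\sigma^\sharp)^a\ge\int u^m\sigma^a-Ck\delta^c$. Since $E(u,\sigma)\le E(u^\sharp,\sigma^\sharp)$, the function $\sigma^\flat=\sum_j\sigma1_{B_j}$ satisfies
\[
\la\sigma^\flat,G\sigma^\flat\ra\le\la\sigma,G\sigma\ra\le\la\sigma^\sharp,G\sigma^\sharp\ra+o(k).
\]
The self-interactions through $G_0$ are the same on both sides. By Harnack's inequality and gradient estimates, $\log G$ varies by $O(\delta^{1/2})$ on a product of two different discs, and $\mathcal R$ varies by $O(\delta^{1/2})$ on the square of one disc. The interactions between different discs add up to $O(\Lambda k)$: on the left because $h_j\le C$, and on the right by Lemma \ref{green} and the separation of the $Z_j$. Therefore
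\[
\mathcal E(\mathbf Q,\mathbf y)\le\mathcal E((Z_{\pi(j)})_j,\mathbf y)+o(1).
\]

Now average over $\pi$. The mean of $y_iy_j$ over $i\ne j$ is at most $\bar y^2$. By Proposition \ref{unif},
\begin{equation}\label{var}
0\le\frac1k\sum_jy_j^2-\bar y^2\le C\omega .
\end{equation}
Finally $|\mathcal R(Z_j,Z_j)|\le C\log\Lambda$ by (\ref{g1}), and $\omega\log\Lambda\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}:} Insert (\ref{St}) for $t>T$ on both sides of Lemma \ref{comp}. The terms $\bar y^2$ cancel. The last terms of (\ref{St}) cancel up to $C\omega\log\rho=o(1)$, by (\ref{var}). With Lemma \ref{trial} we obtain, for the configuration $(\mathbf Q,\mathbf y)$,
\begin{equation}\label{main}
\int_0^Te^{-t/\rho}S_t\,dt+\frac1k\int_T^\infty e^{-t/\rho}\la\mathfrak n,P_t\mathfrak n\ra\,dt\le y_\infty^2\int_0^T\Theta\,dt+\frac CT+o(1).
\end{equation}
By (\ref{h2}), for $t\le T$,
\begin{equation}\label{low}
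P_t(x,x')\ge\Gamma_t(x-x')-C(kt)^{-1/2}e^{-cr^2/t}.
\end{equation}
In particular, the terms of $S_t$ with $i=j$ contribute at least $-C(kt)^{-1/2}$.

(i) Take $T=1$. The second term in (\ref{main}) is then bounded. Let $\varphi$ be a nonconstant Neumann eigenfunction of $\Omega$. Keeping only the corresponding mode of $\mathfrak n$, we get
\[
\Big(\frac1k\sum_jy_j\varphi(z_j)\Big)^2\le C_\varphi\Big(\frac1\rho+\frac1k\Big)+o(1)\to0 .
\]
The eigenfunctions span a dense subspace of $C(\bar\Omega)$, and $y_j\to y_\infty$ uniformly. This proves (i).

(ii) Let $\mathfrak m_k=\frac1k\sum_{i\ne j}\delta_{|Q_i-Q_j|}$. By (\ref{main}) with $T=1$ and (\ref{h1}), $\mathfrak m_k([0,1])\le C$. Counting points in squares of side $\frac12$ and using the Cauchy-Schwarz inequality, we deduce that $\mathfrak m_k([0,r])\le C(1+r^2)$. So along a subsequence $\mathfrak m_k\to\mathfrak m$ vaguely, and Gaussian integrals converge as well. By (\ref{main}), (\ref{low}) and Fatou's lemma,
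\begin{equation}\label{fat}
\int_0^T\Big(\int\Gamma_t\,d\mathfrak m-\Theta(t)\Big)dt\le\frac CT\qquad\mbox{for all }T\ge1 .
\end{equation}

We claim that the integrand is nonnegative. Cover $\Omega$ by squares of a grid, with total area at most $(1+\varsigma)|\Omega|$, and dilate them with $\Omega$. Add an empty margin of width $k^{1/4}$ to each square. Place the squares in a row, together with the points $Q_j$ that they contain, and repeat the row periodically. The resulting set has density between $(1+\varsigma)^{-1}-o(1)$ and $1$. Its mean $\Gamma_t$-energy is at most $\int\Gamma_t\,d\mathfrak m_k+o(1)$, since points in different squares are at least $k^{1/4}$ apart. Rescaling to density one, applying (UO) and letting $\varsigma\to0$, we obtain the claim.

Letting $T\to\infty$ in (\ref{fat}) gives $\int\Gamma_t\,d\mathfrak m=\Theta(t)$ for all $t>0$. By uniqueness of the Laplace transform, $\mathfrak m=\sum_{x\in\mathbb T\setminus\{0\}}\delta_{|x|}$. Thus on $[0,1.7\ell_0]$ the measure $\mathfrak m$ is $6\delta_{\ell_0}$, where $\ell_0=(2/\sqrt3)^{1/2}$ corresponds to $\ell$.

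Fix a small $\varsigma>0$. Call two points neighbors if their distance is at most $1.7\ell_0$. Call a point bad if its distance to some neighbor differs from $\ell_0$ by at least $\varsigma$. There are $o(k)$ pairs at such distances, and hence $o(k)$ bad points. Let $n$ and $n'$ be the numbers of all points and of bad points in a square of side $\frac12$. Summing over the squares, $\sum n^2\le Ck$ and $\sum n'^2=o(k)$. By the Cauchy-Schwarz inequality, only $o(k)$ pairs of neighbors involve a bad point.

Call a point good if neither it nor any of its neighbors is bad. All but $o(k)$ points are good. The others belong to $o(k)$ pairs of neighbors, since a point has boundedly many neighbors that are not bad. Seen from a good point, any two neighbors make an angle of at least $\frac\pi3-C\varsigma$, so there are at most six of them. The total number of ordered pairs of neighbors is $(6+o(1))k$. Hence all but $o(k)$ points are good and have exactly six neighbors. These lie within $C\varsigma$ of the vertices of a regular hexagon of side $\ell_0$ centered at the point. Since $\varsigma$ and the subsequence were arbitrary, (ii) follows. \qed

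\end{document}
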